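\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\li}{\mathfrak{l}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Criterion}[Theorem]{Criterion}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{Lines on Fermat surfaces via the Fermat curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J25; Secondary 14C22, 14H40.}
\keywords{Fermat surface, N\'eron-Severi group, Fermat curve, correspondence}

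\begin{abstract}
We give a short proof that lines generate the N\'eron-Severi group of the complex Fermat surface of degree $m$ exactly when $m\leq 4$ or $m$ is prime to $6$. Divisors on the surface are made to act on the first homology of the Fermat curve. The passage from rational to integral generation then comes down to evaluating an endomorphism on two cycles.
\end{abstract}

\maketitle

\section{Introduction}

The complex Fermat surface of degree $m\geq 1$,
\[
S:\;\;\;\{x_0^m+x_1^m+x_2^m+x_3^m=0\}\subset\PP^3,
\]
contains $3m^2$ standard lines. Their classes span a subgroup $\Lambda$ of the N\'eron-Severi group $\NS(S)$. Shioda \cite{Sh} determined the degrees for which $\Lambda$ has finite index (\emph{rational generation}). Aoki and Shioda \cite{AS} asked whether the index is then one (\emph{integral generation}).

Sch\"utt, Shioda and van Luijk \cite{SSvL} confirmed this for $m\leq 100$, by supersingular reduction and a machine computation in each degree. Degtyarev \cite{Deg} removed the bound on $m$. The purpose of this paper is a simpler proof of the result, valid in all degrees:

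\begin{Theorem}\label{thm}
Let $m\geq 1$. The classes of lines generate $\NS(S)$ over $\Z$ if and only if $m\leq 4$ or $(m,6)=1$.
\end{Theorem}

The main task is to show that $\NS(S)/\Lambda$ is torsion-free. Here is an outline. Let $C$ be the Fermat curve of degree $m$ and $H=H_1(C,\Z)$. After removing $m^2$ of the lines, $S$ becomes a cyclic quotient of an open part of $C\times C$, and the other $2m^2$ lines lift to graphs of automorphisms of $C$. In section \ref{s:red} this yields an embedding
\[
\NS(S)/\Lambda\hookrightarrow\End(H)/M,
\]
where $M$ is spanned by these automorphisms. In section \ref{s:prim} we read off $H$ from a cell decomposition of $C$, and deduce in a few lines that the group on the right is torsion-free.

A reader who accepts Shioda's theorem on rational generation, on which both \cite{SSvL} and \cite{Deg} rely, may stop there. To keep the paper self-contained, we prove that theorem as well in section \ref{s:rat}.

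For comparison, Degtyarev's proof starts from the fundamental group of the complement of seven lines in the plane. It derives an Alexander module with six generators over a ring in three variables, bounds the number of generators of each quotient in a seven-step filtration, and matches the total against the known rank of $\Lambda$ (see the survey \cite{Deg2}). Degtyarev and Shimada \cite{DS} give another reduction to a module, but refer to \cite{Deg} for the vanishing of its torsion. Our argument needs no fundamental group, filtration, rank count or intersection matrix. The only polynomial calculation is the identity (\ref{eq:diag}).

The ingredients have a history. The passage to a product of curves goes back to Sasakura \cite{Sa} and to Shioda and Katsura \cite{SK}. That $H$ is a cyclic module over the group ring is due to Rohrlich \cite{Ro} (see also \cite{Ej}), and our relation $\psi$ is a variant of a polynomial in \cite{DS}. The endomorphisms of the Jacobian of $C$ induced by automorphisms were studied by Lim \cite{Lim}. His paper is the closest antecedent of Proposition \ref{Prop:M}, and we claim no priority for the statements about $C$ alone. Our contribution is to derive integral generation on $S$ from them. The character sum method of section \ref{s:rat} is that of Koblitz and Rohrlich \cite{KR} and of Aoki \cite{Ao}.

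\section{Preliminaries on lines and correspondences}\label{s:prelim}

All varieties are defined over $\C$. A subgroup of an abelian group is \emph{primitive} if the quotient is torsion-free. Since $S$ is a smooth surface in $\PP^3$, we have $\NS(S)=\Pic(S)$.

The standard lines on $S$ are
\[
\{x_i=\omega x_j,\; x_k=\omega' x_l\},\qquad \{i,j,k,l\}=\{0,1,2,3\},\quad \omega^m=\omega'^m=-1.
\]
For $m\geq 3$ there are no other lines. Indeed, up to permuting coordinates, a line is given by $x_2=ax_0+bx_1$, $x_3=cx_0+dx_1$. It lies on $S$ if and only if
\[
a^m+c^m=b^m+d^m=-1,\qquad a^{m-k}b^k+c^{m-k}d^k=0\quad(0<k<m).
\]
If $abcd\neq 0$, the equations for $k=1,2$ give $b/a=d/c$ and then $a^m+c^m=0$, which is false. So by symmetry we may assume $b=0$. Then $d\neq 0$, hence $c=0$, and the line is standard.

Now let $C$ be any smooth projective curve, with Jacobian $J$ and $H=H_1(C,\Z)$. We write $\End(H)$ for the ring of all $\Z$-linear endomorphisms of $H$. Those which respect the Hodge decomposition of $H\otimes\C$ form the subring $\End(J)$. A divisor $Z$ on $C\times C$, regarded as a correspondence, induces an element $Z_*\in\End(J)$. For an automorphism $g$ of $C$, the graph of $g$ induces $g$, and $(g\times g)(Z)$ induces $gZ_*g^{-1}$. We shall use the following classical fact.

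\begin{Theorem}[{\cite[Theorem 11.5.1]{BL}}]\label{Thm:corr}
The map $Z\mapsto Z_*$ defines a surjective homomorphism $\Pic(C\times C)\to\End(J)$. Its kernel consists of the classes of $A_1\times C+C\times A_2$, where $A_1,A_2$ are divisors on $C$.
\end{Theorem}

\section{Reduction to the Fermat curve}\label{s:red}

Fix $\omega$ with $\omega^m=-1$, and let $\zeta=\exp(2\pi i/m)$. After scaling $x_2$ and $x_3$ by $\omega$, the surface is given by
\[
S:\;\;\; x_0^m+x_1^m=x_2^m+x_3^m.
\]
The locus where both sides vanish is a union of $m^2$ standard lines. Let $U\subset S$ be its complement.

From now on, $C\subset\PP^2$ is the closure of the affine Fermat curve
\[
C^\circ=\{u^m+v^m=1\}\subset\C^2.
\]
It is preserved by the group $G$ of order $2m^2$ generated by the linear maps
\[
s(u,v)=(\zeta u,v),\qquad t(u,v)=(u,\zeta v),\qquad \sigma(u,v)=(v,u).
\]
The remaining $2m^2$ standard lines are
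\[
\li_g=\{[P,gP];\;\; P\in\C^2\setminus\{0\}\},\qquad g\in G.
\]
The scalar map $\delta=st$ generates a group of order $m$ which acts freely on $C^\circ$ and fixes every point of $C$ at infinity. A point of $U$ has exactly $m$ coordinate vectors with $x_0^m+x_1^m=1$. Hence
\[
\pi:C^\circ\times C^\circ\to U,\qquad (P,Q)\mapsto[P,Q],
\]
is an unramified Galois covering with group $\langle\delta\times\delta\rangle$.

For a divisor $D$ on $S$, let $\tilde D$ be the closure of $\pi^*(D|_U)$ in $C\times C$. If $D$ is principal, then so is $\tilde D$, up to fibres of the two projections. By Theorem \ref{Thm:corr} we obtain a homomorphism
\[
\Phi:\NS(S)\to\End(H),\qquad D\mapsto\tilde D_*.
\]
It kills the lines outside $U$. It sends $\li_g$ to $g$, because $\pi^*(\li_g|_U)$ is the graph of $g$ on $C^\circ$. Thus
\[
\Phi(\Lambda)=M:=\sum_{g\in G}\Z g\subset\End(H).
\]

\begin{Proposition}\label{Prop:inj}
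The map $\Phi$ induces an embedding $\NS(S)/\Lambda\hookrightarrow\End(H)/M$.
\end{Proposition}

\begin{proof}
As $\Phi(\Lambda)=M$, it suffices to show that $\ker\Phi\subset\Lambda$. Let $\Phi(D)=0$. By Theorem \ref{Thm:corr} there is a linear equivalence
\[
\tilde D\sim A_1\times C+C\times A_2.
\]
Restrict it to $C\times\{P\}$, where $P$ is a point at infinity. This curve is stable under $\delta\times\delta$ and is not a component of the invariant divisor $\tilde D$. Hence $A_1$ is equivalent to a $\delta$-invariant divisor. Each $\delta$-orbit in $C^\circ$ is cut out on $C$ by a line through the origin, so it is equivalent to the sum of the points at infinity. We may therefore assume that $A_1$, and likewise $A_2$, is supported at infinity.

Write $\tilde D-A_1\times C-C\times A_2=\dv(f)$. This divisor is invariant, so $f\circ(\delta\times\delta)=\zeta^kf$ for some $k$. Consider the function $\lambda=u-\omega v$ on the first factor. It satisfies $\lambda\circ\delta=\zeta\lambda$, and it has no zero on $C^\circ$ because it divides $u^m+v^m$. Thus $f\lambda^{-k}$ is invariant, say $f\lambda^{-k}=h\circ\pi$ with $h\in\C(S)$, and its divisor on $C^\circ\times C^\circ$ is $\pi^*(D|_U)$. It follows that $D-\dv(h)$ is supported on the lines outside $U$.
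\end{proof}

\section{Primitivity of the lattice of lines}\label{s:prim}

We first describe $H$ as a module over the polynomial ring $\Z[s,t]$. Put
\[
\varphi(s)=1+s+\dots+s^{m-1},\qquad \psi(s,t)=\frac{\varphi(st)-\varphi(s)}{t-1}\in\Z[s,t].
\]

\begin{Lemma}\label{Lem:H}
The group $H$ is a free module of rank one over
\[
R=\Z[s,t]/(\varphi(s),\varphi(t),\psi(s,t)),
\]
with a generator $\gamma$ such that $\sigma\gamma=-\gamma$. The quotient $H/(s-t)H$ is a torsion-free abelian group.
\end{Lemma}

\begin{proof}
The function $u^m:C\to\PP^1$ is the quotient map for $\langle s,t\rangle$, and it is unramified outside $0,1,\infty$. So the preimage of the interval $[0,1]$ is the $1$-skeleton of a cell decomposition of $C$, with one face around each point at infinity.

Let $\e$ be the edge from $(0,1)$ to $(1,0)$ on which $u,v\geq 0$. The edges are the $s^it^j\e$ with $0\leq i,j<m$, running from $(0,\zeta^j)$ to $(\zeta^i,0)$. A chain $\sum n_{ij}s^it^j\e$ is a cycle if and only if all row and column sums of $(n_{ij})$ vanish, that is, if and only if $(1-s)(1-t)$ divides the polynomial $\sum n_{ij}s^it^j$. Hence the cycles have the $\Z$-basis $s^it^j\gamma$ with $0\leq i,j<m-1$, where
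\[
\gamma=(1-s)(1-t)\e.
\]
In other words, they form the free module on $\gamma$ over $\Z[s,t]/(\varphi(s),\varphi(t))$. Since $\sigma$ reverses $\e$ and interchanges $s$ and $t$, we have $\sigma\gamma=-\gamma$.

The faces are $2m$-gons, permuted transitively by $\langle s,t\rangle$. The stabiliser $\langle st\rangle$ of a face permutes its $m$ corners over $0$ transitively. At the vertex $(0,1)$, where $u$ is a local coordinate, the edges $\e$ and $s\e$ enclose one such corner. The face with this corner therefore has boundary
\[
\varphi(st)(1-s)\e=\big(\varphi(st)-\varphi(s)\big)(1-s)\e=-\psi\gamma.
\]
This proves the first assertion.

It follows that $H/(s-t)H\cong\Z[s]/(\varphi(s),\psi(s,s))$. From $\varphi(s^2)=\varphi(s)(s^m+1)/(s+1)$ we get
\begin{equation}\label{eq:diag}
\psi(s,s)=\frac{\varphi(s)\,(\varphi(s)-1)}{s+1}.
\end{equation}
If $m$ is odd, then $s+1$ divides $\varphi(s)-1$, and the ideal $(\varphi(s),\psi(s,s))$ is generated by $\varphi(s)$. If $m$ is even, then $s+1$ divides $\varphi(s)$, and the ideal is generated by $\varphi(s)/(s+1)$. In both cases the generator is monic, so the quotient is torsion-free.
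\end{proof}

\begin{Proposition}\label{Prop:M}
The subgroup $M$ is primitive in $\End(H)$.
\end{Proposition}

\begin{proof}
Put $\tau=1+\sigma$, so that $M=R+R\sigma=R+R\tau$. For every polynomial $f$ we have $\tau(f(s,t)\gamma)=(f(s,t)-f(t,s))\gamma$. In particular,
\[
\tau(\gamma)=0,\qquad \tau(s\gamma)=(s-t)\gamma,\qquad \tau(H)\subset(s-t)H.
\]
Let $T\in\End(H)$ satisfy $nT=a+b\tau$ with $n\geq 1$ and $a,b\in R$.

First evaluate at $\gamma$. Writing $T(\gamma)=a'\gamma$ with $a'\in R$, we find $a=na'$. After replacing $T$ by $T-a'$, we may assume that $nT=b\tau$.

Next evaluate at $s\gamma$. This gives $nT(s\gamma)=b(s-t)\gamma$. As $H/(s-t)H$ is torsion-free, $T(s\gamma)=b'(s-t)\gamma$ for some $b'\in R$. Then $b-nb'$ annihilates $(s-t)H$, which contains the image of $\tau$. Hence $nT=b\tau=nb'\tau$, and $T=b'\tau\in M$.
\end{proof}

Propositions \ref{Prop:inj} and \ref{Prop:M} combine to give Degtyarev's primitivity theorem \cite{Deg}:

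\begin{Corollary}\label{Cor:prim}
For every $m\geq 1$, the group $\NS(S)/\Lambda$ is torsion-free.
\end{Corollary}

\section{Rational generation of $\NS$}\label{s:rat}

It remains to know when $\Lambda$ has finite index. We prove the known answer here, independently of section \ref{s:prim}.

\begin{Theorem}[Shioda \cite{Sh}]\label{Thm:Sh}
The index of $\Lambda$ in $\NS(S)$ is finite if and only if $m\leq 4$ or $(m,6)=1$.
\end{Theorem}

For non-zero $a\in\Q/\Z$, let $\langle a\rangle\in(0,1)$ be its representative and put $B_1(a)=\langle a\rangle-\frac12$. This is an odd function. Let $\A_m$ be the set of quadruples $\alpha=(a_0,a_1,a_2,a_3)$ of non-zero elements of $\frac1m\Z/\Z$ with sum zero. Following Shioda, consider the subsets $\D_m\subset\B_m$ given by
\begin{align*}
\B_m&=\{\alpha\in\A_m;\;\; \textstyle\sum_iB_1(ra_i)=0\text{ for all }r\in(\Z/m\Z)^*\},\\
\D_m&=\{\alpha\in\A_m;\;\; a_i+a_j=0\text{ for some }i\neq j\}.
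\end{align*}
In the definition of $\D_m$ one can always take $i=0$.

\begin{Criterion}\label{Crit}
The index of $\Lambda$ in $\NS(S)$ is finite if and only if $\B_m=\D_m$.
\end{Criterion}

\begin{proof}
Let $E\subset\End(J)$ be the centraliser of $\delta$. The image of $\Phi$ lies in $E$, since each $\tilde D$ is invariant. Conversely, if $Z_*\in E$, then $\sum_{k=0}^{m-1}(\delta^k\times\delta^k)(Z)$ induces $mZ_*$, and its restriction to $C^\circ\times C^\circ$ descends to $U$. So the image contains $mE$ by Theorem \ref{Thm:corr}. In view of Proposition \ref{Prop:inj}, the index is finite if and only if $M\otimes\C=E\otimes\C$.

The holomorphic $1$-forms on the smooth plane curve $C$ have the basis $u^{i-1}v^{j-m}du$ with $i,j\geq 1$ and $i+j<m$. Adding their conjugates and dualising, we obtain
\[
H\otimes\C=\bigoplus V(a,b)\qquad\big(a,b\in\tfrac1m\Z/\Z,\;\;\; a,\,b,\,a+b\neq 0\big).
\]
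Here $V(a,b)$ is a line on which $s,t$ act by $\exp(2\pi ia),\exp(2\pi ib)$. The two Hodge types are distinguished by whether $\langle a\rangle+\langle b\rangle$ is less than or greater than $1$.

The centraliser of $\delta$ in $\End(H)\otimes\C$ is the direct sum of the lines
\[
W(\alpha)=\Hom\big(V(-a_2,-a_3),V(a_0,a_1)\big),\qquad\alpha\in\A_m,\;\; a_0+a_1\neq 0.
\]
Such a line respects Hodge types if and only if $\sum_iB_1(a_i)=0$. It is defined over $\Q(\zeta)$, with Galois conjugates $W(r\alpha)$. Hence $E\otimes\C$ is the sum of the $W(\alpha)$ with $\alpha\in\B_m$. On the other hand, the $s^it^j$ span the same complex vector space as the projectors onto the $V(a,b)$, and $\sigma V(a,b)=V(b,a)$. Hence $M\otimes\C$ is the sum of the $W(\alpha)$ with $\alpha\in\D_m$. The omitted quadruples, those with $a_0+a_1=0$, lie in both sets.
\end{proof}

The next proof uses Dirichlet's theorem $L(1,\chi)\neq 0$ in the following form \cite[Chapter 4]{Wa}: for an odd primitive character $\chi$ modulo $N$,
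\begin{equation}\label{eq:B}
B_{1,\chi}=\sum_{c\in(\Z/N\Z)^*}\chi(c)\,B_1(c/N)\neq 0.
\end{equation}

\begin{Proposition}\label{Prop:BD}
If $(m,6)=1$, then $\B_m=\D_m$.
\end{Proposition}

\begin{proof}
Suppose that $\alpha\in\B_m\setminus\D_m$. Let $N$ be the largest order of an entry, and write the entries of order $N$ as $a_i=c_i/N$ with $i\in I$ and $c_i\in K=(\Z/N\Z)^*$. Multiplying $\alpha$ by a unit, we may assume that some $c_i$ is $1$. Define an odd function on $K$ by
\[
f(c)=\#\{i\in I;\; c_i=c\}-\#\{i\in I;\; c_i=-c\}.
\]
There is no cancellation, as $\alpha\notin\D_m$ and $N>2$. So $f$ is positive exactly at the $c_i$ and negative exactly at the $-c_i$. In particular $f(1)>0$, and each sign occurs at most four times.

\emph{Step 1: $f$ is a linear combination of imprimitive characters.}
Let $\chi$ be an odd primitive character modulo $N$. Multiply the relation $\sum_iB_1(ra_i)=0$ by $\chi(r)$ and sum over $r\in(\Z/m\Z)^*$. An entry of order $d<N$ contributes zero, because $\chi$ is non-trivial on the subgroup $\{r\equiv 1\bmod d\}$. What remains is a positive multiple of $B_{1,\chi}\sum_{i\in I}\bar\chi(c_i)$. By (\ref{eq:B}) the last sum vanishes, so $f$ is orthogonal to $\chi$. Being odd, $f$ is also orthogonal to all even characters.

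\emph{Step 2: elimination of primes.}
For a prime $p\mid N$, let $K_p=\{c\in K;\; c\equiv 1\bmod N/p\}$. This group lies in the factor $(\Z/q\Z)^*$ of $K$, where $q$ is the exact power of $p$ dividing $N$. Put $(\Delta_kf)(c)=f(c)-f(kc)$. Every imprimitive character is trivial on some $K_p$, so Step 1 gives
\begin{equation}\label{eq:Delta}
\Big(\prod_{p\mid N}\Delta_{k_p}\Big)f=0\qquad\text{for all choices of }k_p\in K_p.
\end{equation}
Write $N=N_0N_1$, where $N_0$ is the product of those primes among $5,7$ which divide $N$ exactly once. For each $p\mid N_1$ we can choose $k_p\in K_p$ different modulo $q$ from all the $\pm c_i$. Indeed, if $q=p$, then $\#K_p=p-1>8$. If $q>p$, then $\#K_p=p>4$, and at most one of $c_i,-c_i$ is $1$ modulo $p$.

With this choice, $(\prod_{p\mid N_1}\Delta_{k_p})f$ agrees with $f$ on $K'=\prod_{p\mid N_0}K_p$, since all other terms in its expansion vanish. By (\ref{eq:Delta}), the restriction $f|_{K'}$ is annihilated by $\prod_{p\mid N_0}\Delta_{k_p}$ for all choices of the remaining $k_p$.

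\emph{Step 3: $5\mid N_0$, and $f$ is constant on $K_5$.}
If $N_0=1$, Step 2 says that $f(1)=0$. If $N_0=7$, it says that $f$ is constant, hence positive, on the six elements of $K_7$. Both are impossible. If $N_0=5$, Step 2 is the claim.

If $N_0=35$, regard $f|_{K'}$ as a $4\times 6$ matrix whose columns correspond to the cosets of $K_5$. By Step 2, any two columns differ by a constant vector. Suppose that the columns are not constant; then none is zero. There are at most eight non-zero entries, so some column has exactly one. Every column different from it has at least three, so there is at most one such column. This leaves five equal columns, hence five entries of the same sign, which is impossible.

By Step 3, $f$ is positive on the four elements of $K_5$, so these are $c_0,c_1,c_2,c_3$. Now $\sum a_i=0$ gives $4\equiv 0\bmod N/5$. As $N$ is odd, $N=5$. But then $-1\in K_5$, whereas $f(-1)<0$. This contradiction completes the proof.
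\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Sh}]
We apply Criterion \ref{Crit}. The case $(m,6)=1$ is Proposition \ref{Prop:BD}. For $\alpha\in\B_m$, the integers $m\langle a_i\rangle$ add up to $2m$. Up to order, this leaves $(1,1,1,1)$ for $m=2$, $(1,1,2,2)$ for $m=3$, and $(1,1,3,3)$, $(1,2,2,3)$, $(2,2,2,2)$ for $m=4$. In each case $\alpha\in\D_m$.

In the remaining degrees put $z=1/m$, and take the standard quadruple (cf.~\cite{Sh})
\[
\alpha=\begin{cases}
(z,\;z+\frac12,\;-2z,\;\frac12), & \text{if $m\geq 6$ is even},\\[2pt]
(z,\;z+\frac13,\;z+\frac23,\;-3z), & \text{if $m\geq 9$ is an odd multiple of $3$}.
\end{cases}
\]
Multiplication by a unit $r$ replaces $z$ by $rz$, up to the order of the entries. So $\alpha\in\B_m$, by $B_1(\frac12)=0$ and the elementary identity $\sum_{j=0}^{p-1}B_1(y+j/p)=B_1(py)$ for $py\neq 0$. But $\alpha\in\D_m$ would force $4z=0$ in the first case and $6z=0$ in the second. Hence $\B_m\neq\D_m$.
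\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
If $m\leq 4$ or $(m,6)=1$, then $\NS(S)/\Lambda$ is finite by Theorem \ref{Thm:Sh} and torsion-free by Corollary \ref{Cor:prim}. Thus $\NS(S)=\Lambda$. In all other degrees, $\Lambda$ has infinite index by Theorem \ref{Thm:Sh}, and it contains the class of every line on $S$ by section \ref{s:prelim}. So the lines do not generate $\NS(S)$.
\end{proof}

\end{document}
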